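\documentclass[10pt, onecolumn]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Bell-violating entanglement of quantum fields\\ via classical gravity: exact solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a classical gravitational field, coupled to quantum matter through ensembles on configuration space, can take two quantum fields from a product state to one that violates the CHSH inequality maximally. No expansion in Newton's constant or in the field amplitudes is used. For two scalar fields in spherical gravity, either homogeneous inside a black hole or regularized on a lattice of $n$ sites, we prove that the hybrid equations have exact entangling solutions. Their entanglement entropy, conditional on the geometry, grows from zero to $(n+o(1))\log(1/\hbar)$, and their CHSH value tends to $2\sqrt2$. For two massless Dirac fields outside a black hole, no lattice, preferred foliation or conditioning is needed: an explicit solution turns a product state into an exact Bell pair and returns the geometry to its initial state.
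\end{abstract}

\section{Introduction}\label{intro}

The experiments proposed by Bose {\it et al.}~\cite{bose} and by Marletto and Vedral~\cite{marl} would take gravitationally induced entanglement as evidence that gravity is not classical. Hall and Reginatto objected that this inference depends on how classical and quantum systems are coupled, and gave mechanical counterexamples in the formalism of ensembles on configuration space~\cite{HR2018,book}. In Ref.~\cite{RH} they turned to general relativity and studied two quantum scalar fields in the presence of a spherical black hole. They obtained the first terms of an expansion in the fields, without solving the continuity equation. In a weak-field approximation they also identified a term that can be expected to entangle an unentangled state. They did not establish that such solutions exist, or how much entanglement they carry.

Later work has not supplied a relativistic proof. The mechanical examples have been debated~\cite{MM,comment}, and their entanglement is conditional on a measurement of the mediator. Ulbricht, Berm\'udez Manjarres and Reginatto obtained unconditional entanglement of two spins coupled by a classical oscillator in hybrid van Hove theory, and describe the gravitational case as open~\cite{UBR}. The Di\'osi--Penrose model entangles~\cite{TN,AC,LP}, but it is Newtonian; Layton and Panella leave the relativistic extension to future work~\cite{LP}. The perturbative mechanism of Aziz and Howl~\cite{AH} is disputed~\cite{MOVW,GIB}. The minisuperspace solutions of the ensemble model in Refs.~\cite{HR2005,R2009} contain a single field.

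Here we show, with the full nonlinear back reaction of spherical gravity, that (i) the scalar field equations of Ref.~\cite{RH}, once given a precise meaning, have exact solutions that evolve from a product state to arbitrarily large entanglement and nearly maximal Bell violation, and (ii) two Dirac fields can be brought from a product state to an exact Bell pair, unconditionally and independently of the foliation. To our knowledge these are the first exact examples of entanglement generation by a dynamical classical spacetime.

Section~\ref{formalism} recalls the formalism and fixes our measures of entanglement. Result (i) is proved in section~\ref{scalar}. Section~\ref{lapse} finds an obstruction to imposing the scalar field equations for all lapse functions, and explains why it is absent for Dirac fields. Result (ii) is proved in section~\ref{dirac}, and section~\ref{discussion} discusses the scope of both.

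\section{Ensembles on configuration space in spherical gravity}\label{formalism}

\subsection{The hybrid equations}

An ensemble is specified by a probability density $P$ on configuration space and a canonically conjugate function $S$~\cite{book}. A classical phase space function $f$ and a quantum operator $\hat O$ are represented by
\begin{equation}
C_f=\int P\,f(x,\nabla S),\qquad Q_{\hat O}=\langle\psi|\hat O|\psi\rangle,\qquad \psi=\sqrt P\,e^{iS/\hbar}.
\end{equation}
Classical observables obey $\{C_f,C_g\}=C_{\{f,g\}}$. The hybrid ensemble Hamiltonian is the sum of a classical observable for gravity and a quantum observable for matter on the given geometry.

We set $G=c=1$, so that $\hbar$ is the Planck area, and write
\begin{equation}
ds^2=-N^2dt^2+\Lambda^2(dr+N_rdt)^2+R^2d\Omega^2 .
\end{equation}
For two scalar fields the Einstein-Hamilton-Jacobi equation is~\cite{RH}
\begin{align}\label{ehj}
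\int dr\,N\Big\{&-\frac{S_RS_\Lambda}{R}+\frac{\Lambda S_\Lambda^2}{2R^2}+{\cal V}
+\sum_{a=1}^2\frac{1}{2\Lambda R^2}\Big(S_{\phi_a}^2-\hbar^2\frac{(\sqrt P)_{\phi_a\phi_a}}{\sqrt P}\Big)\nonumber\\
&+\sum_{a=1}^2\Big(\frac{R^2\phi_a'^2}{2\Lambda}+\frac{\Lambda R^2m_a^2\phi_a^2}{2}\Big)\Big\}=0 ,
\end{align}
where subscripts on $S$ and $\sqrt P$ denote functional derivatives and
\begin{equation}
{\cal V}=\frac{RR''}{\Lambda}-\frac{RR'\Lambda'}{\Lambda^2}+\frac{R'^2}{2\Lambda}-\frac\Lambda2 .
\end{equation}
It is accompanied by a continuity equation for $P$.

\subsection{Entanglement}

As in Ref.~\cite{RH}, the state of the fields at a given geometry is $\psi$, normalized as a function of the matter variables. We use the ordinary Hilbert space notion of entanglement. If $\lambda_1\ge\lambda_2\ge\dots$ are the Schmidt weights of the state, its entanglement entropy is $E=-\sum_j\lambda_j\log\lambda_j$.

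Let $B\le2\sqrt2$ be the supremum of the CHSH value over local observables. Following Gisin and Peres~\cite{GP}, let $Z$ and $X$ act as Pauli matrices on each consecutive pair of Schmidt vectors. Then $\langle ZZ\rangle=1$, $\langle ZX\rangle=\langle XZ\rangle=0$, and
\[
\langle XX\rangle=2\sum_j\sqrt{\lambda_{2j-1}\lambda_{2j}}\ \ge\ 2\sum_j\lambda_{2j}\ \ge\ 1-\lambda_1 .
\]
These observables and their linear combinations give $B\ge2\sqrt{1+\langle XX\rangle^2}$, and hence
\begin{equation}\label{chsh}
B\ge2\sqrt{1+(1-\lambda_1)^2}.
\end{equation}

\section{Two scalar quantum fields: exact entangling solutions}\label{scalar}

\subsection{The homogeneous sector and the lattice}

Equation~(\ref{ehj}) contains two functional derivatives at the same point, whose regularization is left open in Ref.~\cite{RH}. We give it a meaning in two ways. Both lead to equations of the form
\begin{align}
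{\cal G}^{\mu\nu}\partial_\mu S\,\partial_\nu S+g^i(\partial_iS)^2+W&=\hbar^2\,\frac{g^i\partial_i^2A}{A},\label{hj}\\
\partial_\mu(A^2{\cal G}^{\mu\nu}\partial_\nu S)+\partial_i(A^2g^i\partial_iS)&=0 .\label{cont}
\end{align}
Here $z^\mu$ are $2n$ gravitational coordinates, $\phi^i$ are the $2n$ components of $\phi=(\phi_1,\phi_2)\in\mathbb R^n\times\mathbb R^n$, and repeated indices are summed. The DeWitt metric ${\cal G}$ and the coefficients $g^i>0$ depend only on $z$, and
\[
W=U(z)+V_1(z,\phi_1)+V_2(z,\phi_2).
\]
The function $A^2$ equals $P$ up to a factor depending only on $z$, which does not affect the state of the fields.

\paragraph{Black hole interior.} Let $R$, $\Lambda$ and two massless fields be independent of $r\in[0,1]$. No regulator is needed in this Kantowski--Sachs sector, and the momentum constraint holds identically. Multiply Eq.~(\ref{ehj}) by $2\Lambda R^2$ and put $x=\log(\Lambda R)$, $y=\log\Lambda$. This gives Eqs.~(\ref{hj}) and (\ref{cont}) with $n=1$ and
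\begin{equation}\label{ks}
{\cal G}^{\mu\nu}\partial_\mu S\,\partial_\nu S=-S_x^2+S_y^2,\qquad g^i=1,\qquad W=-e^{2x}.
\end{equation}
The vacuum solutions with $S_y=\kappa$ are the Schwarzschild interiors, with $\max(\Lambda R)=|\kappa|$.

\paragraph{Lattice.} For inhomogeneous fields, replace the integral by a sum over $n$ sites with spacing $d$ and lapses $N_j>0$. Then
\begin{equation}
{\cal G}^{\mu\nu}\partial_\mu S\,\partial_\nu S=\sum_j\frac{N_j}{d}\Big(-\frac{2}{R_j}S_{R_j}S_{\Lambda_j}+\frac{\Lambda_j}{R_j^2}S_{\Lambda_j}^2\Big),
\end{equation}
which has signature $(n,n)$, and $g^i=N_j/(d\Lambda_jR_j^2)$ at site $j$. As for a compact lattice scalar, we replace each square $\xi^2$ in the gradient and mass terms by $2\varphi^2[1-\cos(\xi/\varphi)]$, with $\varphi$ fixed and as large as desired. Then $V_a\ge0$, $V_a(z,0)=0$, and $V_a$ is bounded and holomorphic in strips around real $\phi_a$. The lattice breaks radial diffeomorphism invariance, and we impose Eq.~(\ref{ehj}) for one lapse function, an option allowed in Ref.~\cite{RH}.

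\subsection{Product initial data}

Choose an analytic hypersurface $\Sigma$ in the space of geometries whose normal has negative DeWitt norm. In Gaussian normal coordinates $z=(t,y^\alpha)$ about a point of $\Sigma$,
\[
{\cal G}^{\mu\nu}\partial_\mu S\,\partial_\nu S=-S_t^2+\gamma^{\alpha\beta}S_\alpha S_\beta ,
\]
so that $t$ is a gravitational time. On $\Sigma$, where $t=0$, prescribe the product data
\begin{equation}\label{data}
A=A_0(\phi):=\prod_i{\rm sech}\,\phi^i,\qquad S=s:=s_0(y)+s_1(y,\phi_1)+s_2(y,\phi_2).
\end{equation}
We take $s$ to be real for real arguments, and bounded and holomorphic on one of the domains $\Omega_\sigma=\{|y^\alpha|<\sigma,\ |{\rm Im}\,\phi^i|<\sigma\}$. Define
\[
F_0=\gamma^{\alpha\beta}\partial_\alpha s\,\partial_\beta s+g^i(\partial_is)^2+W\qquad(t=0).
\]
We require two conditions at $y=0$:
\begin{enumerate}
\item[(a)] $F_0\ge c>0$ for all real $\phi$;
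\item[(b)] the $n\times n$ matrix ${\cal M}=\partial^2\sqrt{F_0}/\partial\phi_1\partial\phi_2$ is invertible at some real point $\phi_*$.
\end{enumerate}

Such data exist in both settings. In the black hole interior, take $t=x-x_0$ and $s=\kappa y+\epsilon(\tanh\phi_1+\tanh\phi_2)$, with $\kappa>e^{x_0}$ and $\epsilon>0$. Then
\[
F_0=\kappa^2-e^{2x_0}+\epsilon^2({\rm sech}^4\phi_1+{\rm sech}^4\phi_2),
\]
and ${\cal M}=-\partial_1F_0\,\partial_2F_0/(4F_0^{3/2})$ is nonzero whenever $\phi_1\phi_2\neq0$.

On the lattice, start from any geometry with $U\ne0$. Diagonalize $\gamma$ there so that $\gamma^{jj}=1$ for $j\le n$, and take
\[
s=\kappa y^1+\epsilon\sum_{j=1}^ny^j(\tanh\phi_1^j+\tanh\phi_2^j).
\]
At $y=0$ we have $F_0\ge(\kappa-2\epsilon)^2+U>0$ for large $\kappa$. At $\phi_*=0$ we find $F_0=\kappa^2+U$ and
\[
{\cal M}_{jk}=\epsilon^2F_0^{-1/2}\Big(\delta_{jk}-\frac{\kappa^2}{F_0}\delta_{j1}\delta_{k1}\Big),\qquad
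\det{\cal M}=\epsilon^{2n}F_0^{-n/2-1}U\ne0 .
\]

\begin{quote}\it
{\bf Theorem 1.} Assume (a) and (b). There are $t_0,\hbar_0>0$ and a neighbourhood $Y$ of $y=0$ with the following property. For every $0<\hbar\le\hbar_0$, Eqs.~(\ref{hj}) and (\ref{cont}) have an analytic solution with the product data (\ref{data}), defined for $|t|<t_0$, $y\in Y$ and all real $\phi$. Its state is normalizable, and is entangled at every geometry with $t\neq0$. At each such geometry,
\begin{equation}
\lim_{\hbar\to0}\frac{E}{\log(1/\hbar)}=n,\qquad\lim_{\hbar\to0}B=2\sqrt2 .
\end{equation}
\end{quote}
The limit corresponds to a system that is large compared with the Planck length. The quantum term is kept exactly throughout.

\subsection{Construction of the solution}

The equations are not of Cauchy--Kovalevskaya form, since the time derivative of the constraint contains $\hbar^2\partial_i^2\partial_tA$. We avoid this difficulty by treating Eq.~(\ref{hj}) as an elliptic equation for the amplitude. The use of analytic data to obtain an existence time independent of $\hbar$ follows an idea of G\'erard for the nonlinear Schr\"odinger equation~\cite{gerard}.

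\paragraph{1. A first-order system.} Put
\[
A=A_0b,\quad \mu=b^2S_t,\quad p=(S_\alpha,S_i),\quad w_i=-\tanh\phi^i,\quad \nu=g^i\partial_i^2A_0/A_0 ,
\]
and $F=\gamma^{\alpha\beta}p_\alpha p_\beta+g^ip_i^2+W$. The equations become
\begin{equation}\label{ell}
-\hbar^2\big(g^i\partial_i^2b+2g^iw_i\partial_ib+\nu b\big)+Fb-\mu^2b^{-3}=0,
\end{equation}
\begin{equation}\label{evol}
\partial_tp=\partial(\mu/b^2),\qquad
\partial_t\mu=\partial_\alpha(b^2\gamma^{\alpha\beta}p_\beta)+(\partial_i+2w_i)(b^2g^ip_i),
\end{equation}
where $\partial=(\partial_\alpha,\partial_i)$. The initial value of $u=(p,\mu)$ is
\[
u_0=\big(\partial s,\ (F_0-\hbar^2\nu)^{1/2}\big),
\]
for which $b=1$ solves Eq.~(\ref{ell}). We work with bounded holomorphic functions on $\Omega_\sigma$, $\sigma\le\sigma_0<1$, and the supremum norm $\|\cdot\|_\sigma$.

\paragraph{2. The elliptic equation.} By (a) and Cauchy's estimates, ${\rm Re}\,F_0\ge c/2$ on $\Omega_{\sigma_0}$ if $\sigma_0$ is small. Since $F_0$ is bounded, we can fix $\lambda$ so large that $|\lambda-4F_0|\le\lambda-c$ there.

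For each $z$, the resolvent
\[
{\cal K}=(\lambda-\hbar^2g^i\partial_i^2)^{-1}=\int_0^\infty d\zeta\,e^{-\lambda\zeta}\exp(\zeta\hbar^2g^i\partial_i^2)
\]
is an average of Gaussian convolutions along the real $\phi$ directions. Taking $L^1$ norms of the kernels gives
\[
\|{\cal K}\|\le\frac1\lambda\sup\prod_i\Big(\frac{|g^i|}{{\rm Re}\,g^i}\Big)^{1/2},\qquad \|\hbar\,\partial_i{\cal K}\|\le C ,
\]
uniformly in $\hbar$ and $\sigma$. The $g^i$ are real at $z=0$. By shrinking $\sigma_0$ and the range of complex $t$, we can therefore arrange that $(\lambda-c)\|{\cal K}\|\le\theta<1$.

Equation~(\ref{ell}) is the fixed point equation $b={\cal T}(b)$, with
\begin{align*}
{\cal T}(b)={}&{\cal K}\big[(\lambda-F)b+\mu^2b^{-3}+\hbar^2(\nu-2g^i\partial_iw_i)b\big]+2\hbar^2g^i\partial_i{\cal K}(w_ib).
\end{align*}
The last term is a linear operator of norm $O(\hbar)$. The derivative of the square bracket with respect to $b$ is $\lambda-F-3\mu^2b^{-4}+O(\hbar^2)$. At $b=1$, $t=0$, $u=u_0$ it equals $\lambda-4F_0+O(\hbar^2)$. Hence ${\cal T}$ is a uniform contraction on a ball $\|b-1\|_\sigma\le\delta_1<1/2$, provided that $|t|$, $\hbar$ and $\|u-u_0\|_\sigma$ are smaller than some $\delta$.

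Moreover ${\cal T}(1)-1={\cal K}(\mu^2-F)+O(\hbar)$, so the ball is mapped into itself if $\delta$ is decreased. The fixed point $b(t,u)$ is a uniform limit of holomorphic iterates. It is thus holomorphic, bounded and Lipschitz in $u$, with constants independent of $\hbar$ and $\sigma$. No derivative of $u$ has been lost.

\paragraph{3. The evolution.} Substituting $b(t,u)$ in Eq.~(\ref{evol}) gives $\partial_tu=\Phi(t,u)$. For $\sigma'<\sigma$, Cauchy's estimates yield
\[
\|\Phi(t,u)-\Phi(t,v)\|_{\sigma'}\le\frac{C\|u-v\|_\sigma}{\sigma-\sigma'},\qquad
\|\Phi(t,u_0)\|_{\sigma'}\le\frac{C}{\sigma_0-\sigma'} .
\]
We now use the abstract Cauchy--Kovalevskaya theorem~\cite{nirenberg,nishida}. It states that if $\Phi$ is holomorphic for $|t|<\delta$, $\|u-u_0\|_\sigma<\delta$ and satisfies these bounds, then there is a unique holomorphic solution with $\|u-u_0\|_\sigma<\delta$ for $|t|<a(\sigma_0-\sigma)$. The constant $a>0$ depends only on $C$, $\delta$ and $\sigma_0$, so here it is independent of $\hbar$.

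By uniqueness the solution is real for real arguments. The function $S=s+\int_0^t\mu b^{-2}\,dt$ has gradient $p$, so $S$ and $A$ solve Eqs.~(\ref{hj}) and (\ref{cont}). Both $S$ and $b$ are bounded on a complex domain independent of $\hbar$. For real arguments $A_0/2\le A\le3A_0/2$, so the state is normalizable.

\subsection{The entanglement of the solution}

\paragraph{4. The mixed derivative of the phase.} Since $s$ is additive, Taylor's theorem and Cauchy's estimates give
\begin{equation}\label{hess}
\frac{\partial^2S}{\partial\phi_1\partial\phi_2}(t,y,\phi_*)=t\big[{\cal M}+O(|t|+|y|+\hbar^2)\big].
\end{equation}
At $\hbar=0$, differentiating Eq.~(\ref{hj}) on $\Sigma$ shows that
\[
S_t\,{\cal M}={\cal G}^{\mu\nu}\,(\partial_\mu\partial_{\phi_1}S)(\partial_\nu\partial_{\phi_2}S).
\]
This is the exact counterpart of the gravitational cross term singled out in Ref.~\cite{RH}.

Choose $t_0$, $Y$ and $\hbar_0$ so that the determinant of the square bracket in Eq.~(\ref{hess}) is bounded away from zero. A nowhere vanishing product state has an additive phase, so the state is entangled whenever $t\ne0$.

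\paragraph{5. The Schmidt weights.} Fix such a geometry and any sequence $\hbar\to0$. It suffices to prove the two limits along a subsequence. By Montel's theorem we may assume that $S$ converges, locally uniformly with all derivatives, to an analytic function $S_\infty$. By Eq.~(\ref{hess}), $\det\partial_{\phi_1}\partial_{\phi_2}S_\infty$ is not identically zero, so its zero set has measure zero.

Given $\eta>0$, we can therefore find finitely many disjoint boxes $I\times J$ that avoid this set and carry all but $\eta^2$ of the probability. This holds uniformly in $\hbar$, because $A$ is comparable to $A_0$. We take the boxes so small that the mixed derivative is nearly a constant invertible matrix on a neighbourhood of each. On that neighbourhood, for small $\hbar$,
\[
|\nabla_{\phi_2}S(\phi_1,\phi_2)-\nabla_{\phi_2}S(\phi_1',\phi_2)|\ge c'|\phi_1-\phi_1'| .
\]
We apply H\"ormander's argument~\cite{hormander}. Multiply $\psi$ by a smooth cutoff equal to one on the box, and regard the result as the kernel of an operator $K$. Integrating by parts $n+1$ times in $\phi_2$ bounds the kernel of $KK^\dagger$ by $C(1+|\phi_1-\phi_1'|/\hbar)^{-n-1}$. Schur's test then gives $\|K\|\le C\hbar^{n/2}$, and restriction to the box cannot increase this norm. Summing over the boxes,
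\begin{equation}
\psi=K_1+K_2,\qquad\|K_1\|_{\rm op}\le C_\eta\hbar^{n/2},\qquad\|K_2\|_{\rm HS}\le\eta .
\end{equation}

Put $\lambda_*=C_\eta^2\hbar^n/\eta^2$, and let $\Pi$ project onto the Schmidt vectors with weight greater than $\lambda_*$. Its rank is at most $1/\lambda_*$, so
\[
\|\Pi\psi\|_{\rm HS}\le\lambda_*^{-1/2}C_\eta\hbar^{n/2}+\eta=2\eta .
\]
These weights thus sum to at most $4\eta^2$, and
\[
E\ge(1-4\eta^2)\log(1/\lambda_*),\qquad\lambda_1\le\max(4\eta^2,\lambda_*).
\]
Let $\hbar\to0$ and then $\eta\to0$. We obtain $\liminf E/\log(1/\hbar)\ge n$ and $\lambda_1\to0$. Equation~(\ref{chsh}) now gives $B\to2\sqrt2$.

\paragraph{6. The matching upper bound.} The operator $\hat h=|\phi_1|^2-\hbar^2\nabla_{\phi_1}^2$ has expectation value bounded independently of $\hbar$, since $\nabla S$ and $\nabla\log A$ are bounded. The Gibbs inequality gives
\[
E\le\langle\hat h\rangle+\log{\rm Tr}\,e^{-\hat h}=\langle\hat h\rangle-n\log(2\sinh\hbar)\le n\log(1/\hbar)+C .
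\]
This completes the proof of Theorem 1.

For the black hole data, the equations and $u_0$ do not depend on $y$. By uniqueness neither do $A$ and $S-\kappa y$, and the solution extends to all $y$. The state then depends only on the clock variable $\Lambda R$. \textit{Averaging over the remaining gravitational variable leaves it pure and equally entangled.}

\section{The choice of lapse function}\label{lapse}

Can the scalar field equations be imposed for all lapse functions at once? Write the lattice ensemble Hamiltonian as
\[
{\cal H}[N]=\frac12\int P\Big[{\cal G}_N^{\mu\nu}\partial_\mu S\,\partial_\nu S+g_N^i(\partial_iS)^2+W_N+\frac{\hbar^2}{4}g_N^i(\partial_i\log P)^2\Big].
\]
Let $N$ and $\tilde N$ be supported so far apart that no site variable appears in both Hamiltonians. The classical parts then commute. So do the two $\hbar^2$ terms, which do not contain $S$.

The classical part of ${\cal H}[N]$ transports $P$ with some velocity $v^I$, where $I$ runs over all coordinates. Along this flow $\partial_i\log P$ changes at the rate $-P^{-1}\partial_I(P\,\partial_iv^I)$. After an integration by parts, the $\hbar^2$ term of ${\cal H}[\tilde N]$ changes at the rate
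\[
\frac{\hbar^2}{4}\int P\,g^i_{\tilde N}\,(\partial_I\partial_i\log P)\,\partial_iv^I .
\]
The terms in which $I$ is a matter index are symmetric under $N\leftrightarrow\tilde N$ and drop out of the bracket. What remains is
\begin{equation}\label{anomaly}
\{{\cal H}[\tilde N],{\cal H}[N]\}=\frac{\hbar^2}{4}\int P\,\big(g^i_{\tilde N}{\cal G}_N^{\mu\nu}-g^i_N{\cal G}_{\tilde N}^{\mu\nu}\big)(\partial_\mu\partial_i\log P)(\partial_\nu\partial_iS).
\end{equation}
The classical bracket vanishes identically, whereas this one can be nonzero when geometry and matter at distant sites are correlated. A solution for all lapses must therefore satisfy further conditions, which we have not solved. The effect is related to the known failure of strong separability in the formalism~\cite{HRS}. An anomaly has also been reported for canonical semiclassical gravity~\cite{anom}.

The obstruction comes from the term quadratic in $\nabla\log P$. That term is absent when the matter Hamiltonian is of first order in the momenta, a property already exploited in the mechanical example of Refs.~\cite{HR2018,comment}.

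Massless Dirac fields on the $(t,r)$ geometry have this property. We use the particle-number conserving representation without a filled sea, and label configurations by the positions and directions of the quanta. Each quantum has the Hamiltonian $\frac12(v\hat p+\hat pv)$, with $v=\pm N/\Lambda-N_r$, and
\begin{equation}
\big\langle\psi\big|\tfrac12(v\hat p+\hat pv)\big|\psi\big\rangle=\int P\,v\,\partial_rS
\end{equation}
exactly. The hybrid ensemble Hamiltonian is thus $C_h$, where $h$ is the Hamiltonian of spherical gravity with null shells~\cite{LWF,HK,FM}. Since $\{C_f,C_g\}=C_{\{f,g\}}$, \textit{the hybrid constraints have the classical algebra.}

We read the resulting first-order functional equations through their characteristics, which requires no regularization. Each member of the ensemble is a solution of Einstein's equations, probability is conserved along it, and $S$ changes by the action. This is the model solved in the next section.

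\section{Black hole with two Dirac fields: an exact Bell pair}\label{dirac}

\subsection{The reduced equations}

Enclose a black hole of mass $M_0$ in a rigid mirror of areal radius $\rho>2M_0$, with no degrees of freedom of its own. Place a rigid spherical laboratory at radius $L>\rho$, with proper time $\tau$. For each field the laboratory has an input and an output delay line, in which quanta move at unit speed. We consider one quantum of each field. There is no direct interaction between them.

Let $\ell=L-\rho$, and label the whole path of quantum $a$ by $s_a\in\mathbb R$. The input line is $s_a<-\ell$ and the output line is $s_a>\ell$. In between, the quantum is at radius $r_a=\rho+|s_a|$. Write $k_a=\partial S/\partial s_a$.

In the gauge $R=r$ with vanishing momentum conjugate to $\Lambda$~\cite{BCMN}, the momentum constraint fixes the momentum conjugate to $R$. The Hamiltonian constraint becomes linear in $f=\Lambda^{-2}$:
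\begin{equation}
(rf)'=1-2f\sum_{|s_a|<\ell}k_a\,\delta(r-r_a).
\end{equation}
Between the quanta, $f=f_M(r):=1-2M/r$ for some mass $M$, with $M=M_0$ next to the mirror. Passing outwards through a quantum multiplies $f$ by $e^{-2k_a/r_a}$. This is the limit for any smoothing of the delta function.

If $M$ is the mass next to the laboratory, the generator of translations in $\tau$ is the Brown--York energy~\cite{BY} plus the energy in the delay lines:
\begin{equation}\label{H}
H={\cal E}(M)+\sum_{|s_a|>\ell}k_a,\qquad{\cal E}(M)=L\Big[\sqrt{f_{M_0}(L)}-\sqrt{f_M(L)}\Big].
\end{equation}
The hybrid equations reduce to
\begin{equation}\label{red}
\partial_\tau S+H(s,\nabla S)=0,\qquad\partial_\tau P+\sum_a\frac{\partial}{\partial s_a}\Big(P\frac{\partial H}{\partial k_a}\Big)=0 .
\end{equation}
Across the lines where $H$ is not smooth, $S$ and the normal flux are continuous.

\subsection{The gravitational time delay}

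Let both quanta have energy $e>0$ in the input lines. Define $M_1$ and $M_2$ by ${\cal E}(M_1)=e$ and ${\cal E}(M_2)=2e$, and assume $2M_2<\rho$. Introduce the time of flight
\begin{equation}
\Theta_M(s)=\int_0^s\omega_M(\rho+|s'|)\,ds',\qquad\omega_M(r)=\frac{\sqrt{f_M(L)}}{f_M(r)},
\end{equation}
continued with unit slope for $|s|>\ell$. Let $v_a$ and $u_a$ be the laboratory times at which quantum $a$ leaves and returns. A single quantum has $u_a=v_a+D$, where $D=2\Theta_{M_1}(\ell)$. The same holds for two quanta if $|v_2-v_1|>D$.

If $0<v_2-v_1<D$, the reflected first quantum crosses the ingoing second one at some radius $x$. The mass between them is $M_1$ before the crossing and has a new value $M_3$ afterwards. The mass outside both is $M_2$.

The $k_a$ are continuous at the crossing, so the two factors $e^{-2k_a/x}$ merely change order. This gives the Dray--'t~Hooft--Redmount relation~\cite{DH,redmount}, $f_{M_1}f_{M_3}=f_{M_0}f_{M_2}$ at $x$, or
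\begin{equation}\label{M3}
M_3=M_0+M_2-M_1+\frac{2(M_1-M_0)(M_2-M_1)}{x-2M_1}.
\end{equation}
We have $M_3<M_2$ because $f_{M_0}>f_{M_1}$. We also have $M_3>M_1$. Indeed, $M_3$ decreases with $x$, and at $x=L$ the numbers $\sqrt{f_{M_0}}$, $\sqrt{f_{M_1}}$, $\sqrt{f_{M_2}}$ are in arithmetic progression, so that $f_{M_0}f_{M_2}<f_{M_1}^2$ there.

Hamilton's equations for Eq.~(\ref{H}) show that the velocities $ds_a/d\tau$ are proportional to $1/\Theta_M'(s_a)$, with a common factor, where $M$ is the mass between the quanta. Hence
\begin{align}
\Theta_{M_1}(s_1)-\Theta_{M_1}(s_2)&=2\Theta_{M_1}(x-\rho)=v_2-v_1&&\text{before the crossing},\label{before}\\
\Theta_{M_3}(s_1)-\Theta_{M_3}(s_2)&=2\Theta_{M_3}(x-\rho)=u_2-u_1&&\text{after the crossing}.\label{after}
\end{align}
The outer quantum moves with speed $1/\omega_{M_2}$, so $u_1-v_2=2\int_x^L\omega_{M_2}\,dr$. Combining these relations gives $u_a=v_a+D+d_a$, with
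\begin{equation}\label{delay}
d_1=2\int_x^L(\omega_{M_2}-\omega_{M_1})\,dr,\qquad d_2=d_1+2\int_\rho^x(\omega_{M_3}-\omega_{M_1})\,dr .
\end{equation}
Now
\[
\frac{\partial\log\omega_M(r)}{\partial M}=\frac{2}{r-2M}-\frac{1}{L-2M}>0 ,
\]
and therefore $d_2>d_1>0$. \textit{Each quantum is strictly delayed by the gravitational field of the other.}

We must check that these characteristics form no caustic. Equations~(\ref{before}) and (\ref{after}) describe curves in the $(s_1,s_2)$ plane, labelled by $x$, in the half-planes $s_1+s_2\le0$ and $s_1+s_2\ge0$ respectively. The first family is clearly disjoint. For the second,
\[
\frac{\partial}{\partial x}\Big[2\Theta_{M_3}(x-\rho)-\Theta_{M_3}(s_1)+\Theta_{M_3}(s_2)\Big]=2\omega_{M_3}(x)+O(e^2)
\]
uniformly in $s_1$, $s_2$ and $x$. This is because $dM_3/dx=O(e^2)$ by Eq.~(\ref{M3}), and $\partial_M\Theta_M$ is bounded.

The derivative is thus positive for all $e$ below a threshold $e_*(M_0,\rho,L)>0$. The curves are then disjoint, and each is traversed with nonzero speed. The characteristics consequently give a single-valued solution of Eq.~(\ref{red}) for all $\tau$, in which $S+2e\tau$ is independent of $\tau$. The threshold is needed only to exclude caustics; Eq.~(\ref{delay}) is exact.

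\subsection{The entangling solution}

Fix $e<e_*$ and an offset $\Delta\in(0,D)$. Choose a width $w>0$ so small that $[\Delta-w,\Delta+w]\subset(0,D)$ and $d_1>w$ for all $v_2-v_1$ in this interval. Let $a(v)$ be a smooth, real, normalized function supported in $(0,w)$. We use time-bin states~\cite{franson} with a large separation $T$. In terms of the departure times, the input is the product of
\begin{align}\label{input}
\psi_1(v_1)&=2^{-1/2}\,e^{-iev_1/\hbar}\,[a(v_1)+a(v_1-T)],\nonumber\\
\psi_2(v_2)&=2^{-1/2}\,e^{-iev_2/\hbar}\,[a(v_2-\Delta)+a(v_2-\Delta-T)].
\end{align}

\begin{quote}\it
{\bf Theorem 2.} For every $\hbar>0$ and all sufficiently large $T$, Eq.~(\ref{red}) has a solution for all $\tau$ with the product input (\ref{input}). Its output is pure and, up to local unitaries, contains an exact Bell pair as a tensor factor. It satisfies
\begin{equation}
B=2\sqrt2,\qquad E\ge2\log2 .
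\end{equation}
Before the first departure and after the last return, the geometry is the same in every member of the ensemble.
\end{quote}

To prove this, expand the input into four terms. In the early--early and late--late terms the quanta cross. Both terms belong to the family just constructed, and differ by a time translation $T$. In the two mixed terms the quanta are never between the walls together, and each propagates freely. For large $T$ the four supports in the $(s_1,s_2)$ plane are disjoint at all times. Their sum is therefore a solution, even though Eq.~(\ref{red}) is nonlinear.

Put $\xi_1=u_1-D$ and $\xi_2=u_2-D-\Delta$. After removing the local phases $e^{-ieu_a/\hbar}$ and an overall phase, the output is
\begin{align}\label{out}
\psi_{\rm out}=\tfrac12\big[&\chi(\xi_1,\xi_2)+\chi(\xi_1-T,\xi_2-T)\nonumber\\
&+a(\xi_1)a(\xi_2-T)+a(\xi_1-T)a(\xi_2)\big].
\end{align}
The function $\chi$ is the image of the early--early term, and is normalized by conservation of probability. The same $\chi$ appears in the second term because $S+2e\tau$ is stationary. Since $d_2>d_1>w$, it is supported in $(w,T)\times(w,T)$ for large $T$.

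For each field identify $L^2(0,2T)$ with $\mathbb C^2\otimes L^2(0,T)$, where the qubit records early or late. Then
\[
\psi_{\rm out}=\tfrac12\big[(|00\rangle+|11\rangle)\otimes\chi+(|01\rangle+|10\rangle)\otimes(a\otimes a)\big].
\]
Let $\Pi_w$ be the projection onto the undelayed window $(0,w)$. Apply to the second field alone the unitary $\sigma_x\otimes\Pi_w+1\otimes(1-\Pi_w)$. It flips the qubit in the second term and leaves the first term unchanged, giving
\begin{equation}\label{bell}
\frac{|00\rangle+|11\rangle}{\sqrt2}\ \otimes\ \frac{\chi+a\otimes a}{\sqrt2}.
\end{equation}
The first factor is a Bell pair, so $B=2\sqrt2$. In the second factor, the two terms have disjoint supports for each field separately, which contributes at least another $\log2$ to $E$.

Finally, at early and late times the region between the walls is empty, with mass $M_0$. The laboratory then holds the energy $H=2e$ in every member of the ensemble, so the exterior geometry is also the same in all of them. This proves Theorem 2.

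The gauge was only a means of calculation. The times $u_a$ and $v_a$ and the energies are read at the laboratory, and they are properties of the spacetimes in the ensemble. They determine each term of Eq.~(\ref{out}) up to a constant phase, and such phases can be removed by local unitaries. Any foliation therefore yields the same entanglement.

\section{Discussion}\label{discussion}

Classical gravity, as described by ensembles on configuration space, can generate entanglement strong enough to saturate the quantum bound on the CHSH value. Theorem 1 replaces the approximate argument of Ref.~\cite{RH} by an existence proof for both hybrid equations, and determines the amount of entanglement to leading order. Theorem 2 removes the conditioning on the geometry and the dependence on the foliation. Together they answer, within this formalism and for spherical gravity, the question left open in Ref.~\cite{UBR}. Even a maximal Bell violation produced by gravity does not, without further assumptions, show that the gravitational field is quantized.

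The two results have different limitations. Theorem 1 is local in the space of geometries, and its entanglement is relative to a gravitational configuration. On the lattice it uses one lapse function and bounded potentials. Its constants depend on $n$, and we have not taken a continuum limit.

Theorem 2 uses idealized walls and matter whose Hamiltonian is of first order. For such matter the equations for $P$ and $S$ coincide with those of a classical ensemble. The quantum character of the fields lies in their observables, which include the interference of time bins used in the Bell test.

Omitting the Dirac sea is physically reasonable when $ew\gg\hbar$, since the negative-frequency part of the input is then small. For $M_0=0$, Eq.~(\ref{delay}) gives
\[
d_1=4e\log(L/x)-2e(1-x/L)+O(e^2).
\]
With $w<d_1$ and moderate $L/x$, this requires energies above the Planck energy. The example establishes a point of principle and is not an experimental proposal.

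Neither theorem conflicts with the no-go results for local operations and classical communication. The ensemble model is nonlinear and lies outside that class~\cite{HR2018}, and its known signalling problem~\cite{HRS} is not resolved here.

Two questions remain open. One is whether the conditions implied by Eq.~(\ref{anomaly}) admit entangling scalar field solutions for all lapse functions. The other is what happens without spherical symmetry, where classical gravitational waves could keep a record of the time bins.

\begin{thebibliography}{99}
\bibitem{bose} S. Bose {\it et al.}, Phys. Rev. Lett. {\bf 119}, 240401 (2017).
\bibitem{marl} C. Marletto and V. Vedral, Phys. Rev. Lett. {\bf 119}, 240402 (2017).
\bibitem{HR2018} M. J. W. Hall and M. Reginatto, J. Phys. A {\bf 51}, 085303 (2018).
\bibitem{book} M. J. W. Hall and M. Reginatto, {\it Ensembles on Configuration Space} (Springer, 2016).
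\bibitem{RH} M. Reginatto and M. J. W. Hall, Entanglement of quantum fields via classical gravity, arXiv:1809.04989.
\bibitem{MM} E. Marconato and C. Marletto, arXiv:2102.10615.
\bibitem{comment} M. J. W. Hall and M. Reginatto, arXiv:2111.05033.
\bibitem{UBR} S. Ulbricht, A. D. Berm\'udez Manjarres and M. Reginatto, arXiv:2601.21555.
\bibitem{TN} D. Trillo and M. Navascu\'es, Phys. Rev. D {\bf 111}, L121101 (2025).
\bibitem{AC} O. Angeli and M. Carlesso, Phys. Rev. D {\bf 112}, 024047 (2025).
\bibitem{LP} I. Layton and E. Panella, arXiv:2612.39828.
\bibitem{AH} J. Aziz and R. Howl, Nature {\bf 646}, 813 (2025).
\bibitem{MOVW} C. Marletto, J. Oppenheim, V. Vedral and E. Wilson, arXiv:2511.07348.
\bibitem{GIB} A. Gundhi, G. Infantino and A. Bassi, arXiv:2604.19696.
\bibitem{HR2005} M. J. W. Hall and M. Reginatto, Phys. Rev. A {\bf 72}, 062109 (2005).
\bibitem{R2009} M. Reginatto, arXiv:0908.0752.
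\bibitem{GP} N. Gisin and A. Peres, Phys. Lett. A {\bf 162}, 15 (1992).
\bibitem{gerard} P. G\'erard, Remarques sur l'analyse semi-classique de l'\'equation de Schr\"odinger non lin\'eaire, S\'eminaire EDP, \'Ecole Polytechnique (1992--1993).
\bibitem{nirenberg} L. Nirenberg, J. Differential Geom. {\bf 6}, 561 (1972).
\bibitem{nishida} T. Nishida, J. Differential Geom. {\bf 12}, 629 (1977).
\bibitem{hormander} L. H\"ormander, Ark. Mat. {\bf 11}, 1 (1973).
\bibitem{HRS} M. J. W. Hall, M. Reginatto and C. M. Savage, arXiv:1207.5305.
\bibitem{anom} Anomaly in canonical semiclassical gravity, arXiv:2511.07753.
\bibitem{LWF} J. Louko, B. F. Whiting and J. L. Friedman, Phys. Rev. D {\bf 57}, 2279 (1998).
\bibitem{HK} P. H\'aj\'{\i}\v{c}ek and I. Kouletsis, Pair of null gravitating shells II and III, arXiv:gr-qc/0112061 and gr-qc/0112062.
\bibitem{FM} F. Fiamberti and P. Menotti, Reduced Hamiltonian for intersecting shells, arXiv:0708.2868.
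\bibitem{BCMN} B. K. Berger, D. M. Chitre, V. E. Moncrief and Y. Nutku, Phys. Rev. D {\bf 5}, 2467 (1972); W. G. Unruh, Phys. Rev. D {\bf 14}, 870 (1976).
\bibitem{BY} J. D. Brown and J. W. York, Phys. Rev. D {\bf 47}, 1407 (1993).
\bibitem{DH} T. Dray and G. 't Hooft, Commun. Math. Phys. {\bf 99}, 613 (1985).
\bibitem{redmount} I. H. Redmount, Prog. Theor. Phys. {\bf 73}, 1401 (1985).
\bibitem{franson} J. D. Franson, Phys. Rev. Lett. {\bf 62}, 2205 (1989).
\end{thebibliography}

\end{document}
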